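# A short proof of the dimension theorem for random monomial ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Petrović, Silverstein, Stasi and Wilburne found the thresholds and the exact distribution of the Krull dimension of a random monomial ideal. We give shorter proofs, based on writing the event "the dimension is at least $t$" as a union of $\binom nt$ events of the same explicit probability. The two trivial bounds for a union give the two sides of the threshold. Inclusion–exclusion gives the distribution as a polynomial, its degree, and the limit law at the threshold. We also show that the original degree statement needs an additional hypothesis.

## 1. The theorem and previous work

Let $S=k[x_1,\dots,x_n]$, where $k$ is a field, and let $n,D\ge1$. Let $M$ be the set of monomials of degrees $1,\dots,D$. Form $B\subseteq M$ by choosing each monomial independently with probability $p$, and put
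$$\mathfrak I=(B),\qquad \delta=\dim S/\mathfrak I,\qquad q=1-p .$$
We write $[n]=\{1,\dots,n\}$ and use the convention $0^0=1$.

This model was introduced in [1]. That paper does not label any one result as its main theorem. I take the main result to be the dimension threshold, on which the later work [2] builds.

**Theorem A** ([1, Theorem 3.4 and Corollary 1.2]). *Fix $n$, let $p=p(D)$, and let $D\to\infty$. For $1\le t\le n$,*
$$\Pr(\delta\le t-1)\longrightarrow
\begin{cases}0&\text{if } pD^t\to0,\\ 1&\text{if } pD^t\to\infty.\end{cases}$$
*For $0\le t<n$, if $pD^t\to0$ and $pD^{t+1}\to\infty$, then $\Pr(\delta=t)\to1$.*

Its exact counterpart has the longest proof in [1]. Put
$$N_t=\sum_{i=1}^t\binom ni\binom Di .$$
Exactly $\binom Di$ monomials of $M$ have a given support of size $i\ge1$. Thus $N_t$ counts the monomials of $M$ that involve at most $t$ variables.

**Theorem B** ([1, Theorem 3.1], corrected). *For $0\le t\le n$, the probability $\Pr(\delta=t)$ is a polynomial in $p$ of degree at most $N_{t+1}$. The degree is exactly $N_{t+1}$ if $t<D$ or $t=n$.*

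In [1] the degree is asserted to be $N_{t+1}$ without restriction. That assertion is false, as Section 4 shows. The theorem in [1] also expresses the polynomial as a sum over clutters. Section 5 proves that formula, together with the two other numbered statements in the introduction of [1].

**Previous proofs.** The simplest earlier proofs I know are those in [1]. Both express $\delta$ through the transversal number of the hypergraph of supports of $B$.

- For Theorem A, the two sides are treated separately. Below the threshold, a first moment lemma excludes every generator in at most $t$ variables. Above it, a variance estimate, Chebyshev's inequality and a union bound show that every $t$-set is a support. Each conclusion is then converted into a bound on the transversal number.
- For Theorem B, the probability is expanded over all clutters with transversal number $n-t$. Two structural claims about these clutters bound the degrees of the summands. One clutter is shown to attain the bound, and all others are shown to fall short of it.

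Wilburne [3] later found the limit of $\mathbb E\,\delta$ at the threshold; I use the statement quoted in [2, Section 3]. Dimension thresholds for edge ideals of random graphs, a different model, are proved by the first and second moment methods in [4]. Numbering and corrections here refer to the arXiv text of [1]. I have not compared the journal version or the proofs in [3].

**What is new.** The contribution is the pair of proofs in Sections 2 and 3, and the correction in Section 4. These proofs use no hypergraphs, transversals, clutters or variances, and no result of [1].

The simplification comes from one change. In [1], monomials are grouped by their exact support, which gives independent events. Here we use all monomials with support *contained in* a given set. These groups overlap, but independence between them is never needed. In return they give a necessary and sufficient condition for $\delta\ge t$, so a single number controls both sides of the threshold. The resulting bounds are also stronger, and they allow $n$ to grow with $D$.

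The ingredients are classical. Criterion (1) below is the textbook description of the dimension of a monomial ideal [5, Chapter 9]. The union bound over $t$-sets is the argument of Erdős [6]. Inclusion–exclusion is used in [1, Theorem 3.2(c)] for the single case $t=n-1$.

## 2. Proof of Theorem A

For $\sigma\subseteq[n]$, let $M_\sigma=M\cap k[x_i:i\in\sigma]$. For $0\le t\le n$,
$$\delta\ge t\iff B\cap M_\sigma=\emptyset\ \text{ for some $\sigma$ of size $t$.}\tag{1}$$

To see this, note that a prime containing $B$ contains a variable from each monomial of $B$. Hence every minimal prime of $\mathfrak I$ has the form $P_\sigma=(x_i:i\notin\sigma)$. Now $\dim S/P_\sigma=|\sigma|$, and $\mathfrak I\subseteq P_\sigma$ exactly when $B\cap M_\sigma=\emptyset$. This last condition passes to subsets of $\sigma$, which proves (1).

If $|\sigma|=t$, then $M_\sigma$ has $m_t=\binom{D+t}{t}-1$ elements. So $\{\delta\ge t\}$ is a union of $\binom nt$ events, each of probability $q^{m_t}$. Therefore
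$$\boxed{\,1-pm_t\ \le\ q^{m_t}\ \le\ \Pr(\delta\ge t)\ \le\ \binom nt q^{m_t}\ \le\ \binom nt e^{-pm_t}.}\tag{2}$$

For $t\ge1$ we have $m_t\sim D^t/t!$. The left side of (2) tends to $1$ if $pD^t\to0$, and the right side tends to $0$ if $pD^t\to\infty$. This is the first assertion. The second follows by applying (2) to $t$ and $t+1$, with $m_0=0$. ∎

## 3. Proof of Theorem B

Apply inclusion–exclusion to the same union:
$$\boxed{\,\Pr(\delta<t)=\sum_{\mathcal F\subseteq\binom{[n]}t}(-1)^{|\mathcal F|}\,q^{\left|\bigcup_{\sigma\in\mathcal F}M_\sigma\right|}.}\tag{3}$$
The largest exponent is $N_t$, attained by the family of all $t$-sets.

If $1\le t\le\min(n,D)$, no other family attains it: a family that omits $\sigma$ misses the monomial $\prod_{i\in\sigma}x_i\in M$. In that case (3) has degree exactly $N_t$.

For $t<n$, it follows that
$$\Pr(\delta=t)=\Pr(\delta<t+1)-\Pr(\delta<t)$$
has degree at most $N_{t+1}$. If also $t<D$, the first term has degree $N_{t+1}>N_t$, so the difference has degree $N_{t+1}$.

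Finally, $\Pr(\delta=n)=q^{|M|}$ by (1), and $|M|=N_{n+1}$. Substituting $q=1-p$ does not change degrees. ∎

This completes the proofs of both theorems. The remaining sections are not needed for them.

## 4. The degree statement needs a restriction

Take $t=n-1$ in (3). A family of $j\ge1$ sets of size $n-1$ misses exactly the monomials divisible by $j$ specified variables. There are $\binom{n+D-j}{n}$ of these in $M$. With $N=|M|$, we get
$$\Pr(\delta=n-1)=\sum_{j=1}^n(-1)^{j-1}\binom nj\,q^{N-\binom{n+D-j}{n}}\;-\;q^N,$$
in agreement with [1, Theorem 3.2(c)].

Let $D$ be even and $n=D+1$. The term $j=n$ equals $q^N$ and cancels the final term. The term $j=n-1$ has degree $N-1$, and all others have smaller degree. So the degree is $N-1$, whereas [1, Theorem 3.1] asserts that it is $N_n=N$. For example, when $n=3$ and $D=2$,
$$\Pr(\delta=2)=3q^5-3q^8,$$
which has degree $8$ rather than $9$.

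The proof in [1] takes its leading term from a summand containing the factor $1-q^{\binom D{t+1}}$. This factor vanishes identically when $D\le t<n$. Theorem B therefore covers every case in which that proof is valid.

In the remaining range $D\le t<n$, formula (3) gives an exact criterion. Let $c_s=\sum(-1)^{|\mathcal F|}$, summed over the families $\mathcal F$ of $s$-sets such that every $D$-subset of $[n]$ lies in a member of $\mathcal F$. For $D\le s\le n$, this is the coefficient of $q^N$ in $\Pr(\delta<s)$. Hence $\Pr(\delta=t)$ has degree $N_{t+1}=N$ if and only if $c_{t+1}\ne c_t$.

## 5. Consequences and related statements

### 5.1. A growing number of variables

For all $n,D,p$ and $0\le t<n$, inequality (2) gives
$$\Pr(\delta\ne t)\le pm_t+\binom n{t+1}e^{-pm_{t+1}}.$$
The first term does not depend on $n$. The second decays exponentially in $pD^{t+1}$, whereas the Chebyshev bound in [1] decays as its reciprocal.

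For example, let $p=D^{-\alpha}$, where $\alpha>0$ is fixed and not an integer, and let $t=\lfloor\alpha\rfloor$. Since $\binom n{t+1}\le n^{t+1}$, we get $\Pr(\delta=t)\to1$ for any $n=n(D)>t$ with $\log n=o(D^{t+1-\alpha})$.

### 5.2. The law at the threshold

Fix $1\le t\le n$, and suppose $pD^t\to c\in(0,\infty)$. Distinct $t$-sets $\sigma,\tau$ satisfy $|M_\sigma\cap M_\tau|\le m_{t-1}$. So the exponent belonging to $\mathcal F$ in (3) is $|\mathcal F|D^t/t!+O(D^{t-1})$. The sum has a fixed number of terms, and therefore
$$\Pr(\delta<t)\longrightarrow\sum_{\mathcal F}\bigl(-e^{-c/t!}\bigr)^{|\mathcal F|}=\bigl(1-e^{-c/t!}\bigr)^{\binom nt}.$$
By (2), $\Pr(\delta\in\{t-1,t\})\to1$. This recovers Wilburne's result [3]:
$$\mathbb E\,\delta\longrightarrow t-\bigl(1-e^{-c/t!}\bigr)^{\binom nt}.$$

### 5.3. The initial degree

The moment calculations behind [1, Theorem 4.4 and Corollary 1.3] can be removed in the same way. Let $\operatorname{initdeg}\mathfrak I$ be the least degree of a monomial in $\mathfrak I$, or $\infty$ if $\mathfrak I=0$.

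For $1\le d\le D$, we have $\operatorname{initdeg}\mathfrak I>d$ exactly when $B$ misses the $a=\binom{n+d}d-1$ monomials of degrees $1,\dots,d$. Hence
$$1-pa\ \le\ \Pr(\operatorname{initdeg}\mathfrak I>d)=q^a\ \le\ e^{-pa}.$$
If $d$ is fixed and $n\to\infty$, then $a\sim n^d/d!$. If $n$ is fixed and $d\to\infty$, then $a\sim d^n/n!$. The thresholds are therefore $n^{-d}$ and $d^{-n}$, respectively. Applying each at two values of $d$ gives the following statements, each with probability tending to $1$.

- Fix $1<d\le D$ and let $n\to\infty$. If $pn^{d-1}\to0$ and $pn^d\to\infty$, then $\operatorname{initdeg}\mathfrak I=d$.
- Fix $n$ and let $d_1,d_2\le D$ tend to infinity. If $pd_2^{\,n}\to0$ and $pd_1^{\,n}\to\infty$, then $d_2<\operatorname{initdeg}\mathfrak I\le d_1$.

### 5.4. Two product formulas

The following two arguments are those of [1], condensed. I include them for completeness and claim no simplification of them.

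**The probability of a given ideal** ([1, Theorem 1.1]). Let $I$ be a proper monomial ideal with minimal generating set $G\subseteq M$, and let $h_I$ be the Hilbert function of $S/I$. Then $\mathfrak I=I$ exactly when $G\subseteq B\subseteq I$. Hence
$$\Pr(\mathfrak I=I)=p^{|G|}q^{|M\setminus I|}=p^{\beta_1(S/I)}\,q^{\sum_{d=1}^Dh_I(d)}.$$
The exponent printed in [1] is $-1+\sum_{d=1}^Dh_I(d)$. That sum should start at $d=0$, as the case $n=D=1$, $I=(x_1)$ shows.

**The clutter formula** ([1, Theorem 3.1]). A *clutter* is a possibly empty family of nonempty subsets of $[n]$, none containing another. Its *transversal number* is the least size of a set meeting all its members. Let $\mathcal C_r$ be the set of clutters with transversal number $r$. Then
$$\Pr(\delta=t)=\sum_{C\in\mathcal C_{n-t}}\ \prod_{\sigma\in C}\Bigl(1-q^{\binom D{|\sigma|}}\Bigr)\prod_{\substack{\emptyset\ne\tau\subseteq[n]\\ \tau\text{ contains no member of }C}}q^{\binom D{|\tau|}}.$$

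Indeed, the nonempty sets $\sigma$ occur as supports of monomials of $B$ independently, with probabilities $1-q^{\binom D{|\sigma|}}$. So the summand for $C$ is the probability that the minimal supports are exactly the members of $C$. On that event, $B\cap M_\sigma=\emptyset$ exactly when $[n]\setminus\sigma$ meets every member of $C$. By (1), $\delta$ is then $n$ minus the transversal number of $C$, and the formula follows.

## References

1. J. A. De Loera, S. Petrović, L. Silverstein, D. Stasi and D. Wilburne, *Random monomial ideals*, J. Algebra 519 (2019), 440–473. arXiv:1701.07130.
2. L. Silverstein, D. Wilburne and J. Yang, *Asymptotic degree of random monomial ideals*, J. Commut. Algebra 15 (2023), 99–114. arXiv:2009.05174.
3. D. Wilburne, Ph.D. thesis, Illinois Institute of Technology. Theorem 3, as quoted in [2].
4. D. Munoz George, H. Muñoz-George and K. Muñoz George, *Probabilities of random monomial ideals associated to large graphs*, arXiv:2601.06739 (2026).
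5. D. Cox, J. Little and D. O'Shea, *Ideals, Varieties, and Algorithms*, Springer.
6. P. Erdős, *Some remarks on the theory of graphs*, Bull. Amer. Math. Soc. 53 (1947), 292–294.
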